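\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\Alt}{\mathfrak{A}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Fake projective spaces with canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In which dimensions can a variety of general type have the rational
cohomology of a projective space? In this article we answer this question for
canonical models. We work over $\CC$.

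The first smooth example is Mumford's fake projective plane \cite{Mu}. These
surfaces were classified by Prasad and Yeung \cite{PY1} and by Cartwright and
Steger \cite{CS}. Prasad and Yeung also found examples of dimension $4$, and
proved that arithmetic ball quotients yield none in dimensions other than $2$
and $4$ (\cite{PY2}). In dimension $3$ smooth examples are excluded by
Miyaoka's inequality.

Once quotient singularities are allowed, there are Koll\'ar's weighted
hypersurfaces \cite{Ko3}, which have ample canonical class and the rational
cohomology of $\PP^n$. They are however rational varieties. To stay among
varieties of general type, one has to ask that the singularities be canonical.

\begin{defin}
A {\em canonical fake projective space} of dimension $n$ is a normal
projective variety $X$ with canonical singularities and ample $K_X$, having
the same Betti numbers as $\PP^n$.
\end{defin}

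\begin{rem}
1) The powers of $K_X$ are nonzero up to the $n$-th, so the rings
$H^*(X,\QQ)$ and $H^*(\PP^n,\QQ)$ are isomorphic. Every resolution of $X$ is
of general type, with canonical model $X$ and volume $K_X^n$.

2) For $n=2$ the minimal resolution of $X$ has $p_g=0$. Hence $K_X^2\leq 9$,
and there are only finitely many families.

3) We know of no earlier example of dimension different from $2$ and $4$.
\end{rem}

We show that every dimension $n\geq 3$ occurs, and that the finiteness which
holds for surfaces fails already for threefolds.

\begin{theo}\label{main}
\begin{enumerate}
\item For every $n\geq 3$ there is a canonical fake projective space $X$ of
dimension $n$ with the following properties: $X$ is simply connected, it has
quotient singularities, $2K_X$ is Cartier, and $\CH_k(X)\otimes\QQ\cong\QQ$
for $0\leq k\leq n$.
\item For every $g\geq 2$ there are threefolds as in (1) with
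$K_X^3=(g-1)^3$, depending on $g$ moduli. In particular, canonical fake
projective spaces of dimension $3$ do not form a bounded family.
\item There is no canonical fake projective space of dimension $3$ with $K_X$
Cartier. So the index $2$ in (2) is the smallest possible.
\end{enumerate}
\end{theo}

Part (3) is a direct consequence of Miyaoka's work; the new statements are (1)
and (2).

All our varieties are quotients $C^n/(H\rtimes\Alt_n)$. Here $C$ is a Galois
cover of $\PP^1$ with abelian group $\Gamma$, $H$ is a subgroup of $\Gamma^n$,
and the alternating group $\Alt_n$ permutes the factors. They are listed in
table \ref{list}, where $t$ is the sequence of the branching indices of
$C\to\PP^1$, written with multiplicities, and $\ZZ_d=\ZZ/d\ZZ$.

\begin{table}[ht]
\caption{Canonical fake projective spaces}\label{list}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
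$n$&$\Gamma$&$t$&$g(C)$&$|H|$&$K_X^n$\\
\hline\hline
$3$&$\ZZ_2^2$&$2^{g+3}$&$g\geq 2$&$16$&$(g-1)^3$\\
odd, $\geq 3$&$\ZZ_2^3$&$2^5$&$3$&$2\cdot 4^{n-1}$&$4$\\
even, $\geq 4$&$\ZZ_4^2$&$4^3$&$3$&$4^n$&$2$\\
\hline
\end{tabular}
\end{table}

Passing to resolutions, we obtain a statement about smooth varieties.

\begin{cor}\label{smooth}
In every dimension $n\geq 3$ there is a smooth, simply connected projective
variety $S$ of general type with $h^{i,0}(S)=0$ for all $i>0$ and
$\CH_0(S)=\ZZ$. For $n=3$, both the volume and the number of moduli of such
varieties can be arbitrarily large.
\end{cor}

Cascini and Tasin proved that the volume of a smooth threefold of general type
is at most $6b_2+36b_3$ (\cite[Theorem 1.2]{CT}). By theorem \ref{main}, no
bound of any shape holds in terms of the Betti numbers of the canonical model,
even when these are as small as possible.

\medskip
The proof rests on a balance between two requirements. The quotient of $C^n$
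by the whole group $\Gamma^n\rtimes\mathfrak S_n$ is $\PP^n$. This group
contains pseudo-reflections, and they are responsible for the loss of
positivity of the canonical class. We look for a subgroup which has the same
invariants in cohomology, but which is small enough to satisfy the Reid--Tai
criterion. For the permutations it is enough to replace $\mathfrak S_n$ by
$\Alt_n$. The work lies in the choice of $H$.

The closest earlier constructions concern irregular varieties. Ein and
Lazarsfeld \cite[Example 1.13]{EL} divided a product of three curves by a
diagonal involution to get a threefold of general type with $\chi(\hol)=0$.
Debarre, Jiang and Lahoz \cite{DJL} twisted such constructions by torsion line
bundles, and obtained singular varieties of general type with the rational
cohomology of a torus. The threefolds of section \ref{three} use an analogous
twist, made with an involution having fixed points. The treatment of cycles
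through relations in the group algebra goes back to Inose and Mizukami
\cite{IM}. Fundamental groups are computed with Armstrong's theorem, as is
done for quotients of products of curves in \cite{BCGP}.

Section \ref{background} reduces the problem to two conditions on $H$. These
are verified in section \ref{three} for the threefolds and in section
\ref{higher} in arbitrary dimension. Section \ref{pi1} deals with the
fundamental groups and concludes the proofs of the existence statements. The
last section proves part (3) and says what our method leaves open.

\section{Theoretical background}\label{background}

Let $C$ be a smooth projective curve of genus $g\geq 2$, and let $\Gamma$ be
an abelian group of automorphisms of $C$ with $C/\Gamma\cong\PP^1$. We write
$\Gamma$ additively, and its characters take values in $\QQ/\ZZ$.

We denote by $\Psi$ the set of the characters of $\Gamma$ occurring in
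$H^1(C,\CC)$. Then $\Psi=-\Psi$, and $0\notin\Psi$ because $C/\Gamma$ is
rational.

\begin{rem}\label{CW}
By Riemann's existence theorem, a sequence $(\delta_1,\dots,\delta_r)$ of
nonzero generators of $\Gamma$ with sum zero is the sequence of the local
monodromies of a $\Gamma$-cover $C\to\PP^1$. A character $\psi\neq 0$ occurs
in $H^1(C,\CC)$ with multiplicity
$$\#\{j:\psi(\delta_j)\neq 0\}-2 .$$
This follows by computing the Euler characteristic of the corresponding local
system of rank one.
\end{rem}

If an automorphism of finite order of a manifold fixes a point $p$, and has
eigenvalues $e^{2\pi i a_k}$ on the tangent space at $p$, with $0\leq a_k<1$,
then its {\em age} at $p$ is $\sum a_k$.

\begin{defin}\label{adm}
Let $n\geq 3$. A subgroup $H\subset\Gamma^n$ is {\em admissible} if it is
stable under $\Alt_n$ and satisfies the following conditions.
\begin{itemize}
\item[a)] Every nonzero element of $H$ has age at least $1$ at each of its
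fixed points on $C^n$.
\item[b)] If $\psi_1,\dots,\psi_n\in\Psi\cup\{0\}$ and
$\sum\psi_i(\gamma_i)=0$ for all $(\gamma_1,\dots,\gamma_n)\in H$, then
$\psi_1=\dots=\psi_n=0$.
\end{itemize}
\end{defin}

In the rest of this section $H$ is admissible, and we set
$$G:=H\rtimes\Alt_n,\qquad X:=C^n/G .$$

\subsection{The singularities and the canonical class}

\begin{lemma}\label{age}
Assume that $\alpha\in G$ fixes $p\in C^n$, and let $\ell_1,\dots,\ell_m$ be
the lengths of the cycles of its image in $\Alt_n$, cycles of length $1$
included. Let $e^{2\pi i\theta_k}$, with $0\leq\theta_k<1$, be the eigenvalue
of $\alpha^{\ell_k}$ on the tangent line at $p$ to one of the factors in the
$k$-th cycle. Then the age of $\alpha$ at $p$ is
$$\sum_{k=1}^m\Big(\theta_k+\frac{\ell_k-1}{2}\Big).$$
\end{lemma}

\begin{proof}
On the sum of the tangent lines belonging to the $k$-th cycle, $\alpha$ has
characteristic polynomial $\lambda^{\ell_k}-e^{2\pi i\theta_k}$. The
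corresponding exponents are $(\theta_k+j)/\ell_k$ for $0\leq j<\ell_k$, and it
suffices to add them.
\end{proof}

\begin{prop}\label{canonical}
$X$ has canonical singularities, $K_X$ is ample, and
$$K_X^n=\frac{2\,(2g-2)^n}{|H|}.$$
If all ages of elements of $G$ lie in $\frac12\ZZ$, then $2K_X$ is Cartier.
This is the case if $2\Gamma=0$.
\end{prop}

\begin{proof}
For a nontrivial even permutation, $\sum(\ell_k-1)$ is even and positive. So
the elements of $G\setminus H$ have age at least $1$ at each fixed point, by
lemma \ref{age}. The same holds for the nonzero elements of $H$, by a).

A pseudo-reflection has age smaller than $1$. Hence $q\colon C^n\to X$ is
\'etale in codimension one. The Reid--Tai criterion
(\cite[Theorem 3.1]{Re}) says that the quotient by a finite linear group
without pseudo-reflections is canonical if and only if all nontrivial elements
have age at least $1$. Thus $X$ has canonical singularities.

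Since $q^*K_X=K_{C^n}$, the divisor $K_X$ is ample and
$|G|\,K_X^n=n!\,(2g-2)^n$, where $|G|=|H|\,n!/2$.

If the ages lie in $\frac12\ZZ$, every stabilizer acts trivially on the fibre
of $\omega_{C^n}^{\otimes 2}$, so this line bundle descends to $X$. Finally,
if $2\Gamma=0$, then every $\theta_k$ is $0$ or $\frac12$.
\end{proof}

\subsection{Cohomology and Chow groups}

\begin{prop}\label{cohomology}
$X$ has the Betti numbers of $\PP^n$, and $\CH_k(X)\otimes\QQ\cong\QQ$ for
$0\leq k\leq n$.
\end{prop}

\begin{proof}
Taking graphs, we view the elements of $\CC[\Gamma]$ as correspondences on $C$
with complex coefficients, modulo rational equivalence. Let
$\varepsilon_\psi\in\CC[\Gamma]$ be the idempotent of a character $\psi$.

A $\Gamma$-invariant zero-cycle of degree $1$ with rational coefficients
defines a $\Gamma$-stable decomposition $h^0\oplus h^1\oplus h^2$ of the
rational Chow motive of $C$. The group acts trivially on $h^0$ and $h^2$, and
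$\End(h^1)=\End(JC)\otimes\QQ$ acts faithfully on $H^1(C,\QQ)$ (cf.
\cite[\S3]{Sc}). Therefore the correspondence $\varepsilon_\psi$ is zero
unless $\psi\in\Psi\cup\{0\}$.

The averaging projector of $H$ in $\CC[\Gamma^n]$ is the sum of the
idempotents $\varepsilon_{\psi_1}\otimes\dots\otimes\varepsilon_{\psi_n}$ over
the characters $(\psi_1,\dots,\psi_n)$ vanishing on $H$. By b), all summands
except $\varepsilon_0^{\otimes n}$ are zero as correspondences on $C^n$. So
$H$ and $\Gamma^n$ have the same invariants in the rational cohomology and in
the rational Chow groups of $C^n$.

In both theories the invariants of a finite group compute the corresponding
groups of the quotient (for Chow groups see \cite[Example 1.7.6]{Fu}). Since
$C^n/\Gamma^n=(\PP^1)^n$, in both cases we obtain for $X$ the graded vector
space
$$\big(\QQ[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)\big)^{\Alt_n},$$
where $x_i$ is the pull back of a point of the $i$-th factor. For $n\geq 3$
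the group $\Alt_n$ is transitive on the subsets of $\{1,\dots,n\}$ of any
given cardinality. Hence this space has dimension $1$ in each degree from $0$
to $n$.
\end{proof}

\begin{cor}\label{criterion}
If $H$ is admissible, then $X$ is a canonical fake projective space.
\end{cor}

\section{The threefolds}\label{three}

Fix $g\geq 2$ and a polynomial $f$ of degree $g+1$ with distinct nonzero
roots. Let $C$ be the hyperelliptic curve of genus $g$ with equation
$$y^2=f(z^2),$$
and let $\Gamma\cong\ZZ_2^2$ be generated by
$$\sigma(z,y)=(z,-y),\qquad \tau(z,y)=(-z,y).$$
The quotient $C/\Gamma$ is the line with coordinate $z^2$. Both $\sigma$ and
$\tau$ have fixed points. Since $\sigma$ is the hyperelliptic involution,
$\psi(\sigma)=\frac12$ for all $\psi\in\Psi$.

Let $H\subset\Gamma^3$ be generated by
$$h_1=(\sigma,\tau,0),\quad h_2=(0,\sigma,\tau),\quad
h_3=(\tau,0,\sigma),\quad s=(\sigma,\sigma,\sigma).$$

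\begin{prop}\label{n=3}
$H$ is admissible and has order $16$. The threefold $X$ has $K_X^3=(g-1)^3$,
and $2K_X$ is Cartier.
\end{prop}

\begin{proof}
The group $\Alt_3$ permutes the $h_i$ and fixes $s$. For $a,a_i\in\ZZ_2$,
$$as+\sum a_ih_i=\big((a+a_1)\sigma+a_3\tau,\ (a+a_2)\sigma+a_1\tau,\
(a+a_3)\sigma+a_2\tau\big).$$
If the last two components vanish, we get successively $a_1=a_2=0$, $a=0$ and
$a_3=0$. Hence $|H|=16$ and, by cyclic symmetry, every nonzero element of $H$
has at least two nonzero components. Each of them contributes $\frac12$ to the
age at a fixed point. This proves a).

Let $(\psi_1,\psi_2,\psi_3)$ be as in b), and assume that $\psi_i\neq 0$ for
some $i$, the indices being taken modulo $3$. Evaluating on $h_i$ gives
$\psi_{i+1}(\tau)=\psi_i(\sigma)=\frac12$, so $\psi_{i+1}\neq 0$. Therefore
all three characters lie in $\Psi$. But then the value on $s$ is $\frac32$,
which is nonzero in $\QQ/\ZZ$. This proves b).

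The last sentence follows from proposition \ref{canonical}.
\end{proof}

\begin{lemma}\label{moduli}
For fixed $g$, the threefolds of proposition \ref{n=3} depend on $g$ moduli.
\end{lemma}

\begin{proof}
The cover $C\to C/\Gamma$ is branched over $0$, $\infty$ and the $g+1$ roots
of $f$. Since $C$ has finitely many automorphisms, it determines this set of
$g+3$ points, modulo projectivities, up to finitely many choices. So the
curves $C$ have $g$ moduli, and we have to show that only finitely many of
them give the same $X$.

The map $C^3\to X$ has degree $48$, and by purity of the branch locus it is
\'etale over the smooth locus of $X$. The latter has finitely generated
fundamental group. Hence $X$ determines $C^3$ up to finitely many choices. An
isomorphism $C^3\cong C'^3$, with $C'$ of genus $g$, yields a nonconstant map
$C\to C'$, and this is an isomorphism by Hurwitz' formula.
\end{proof}

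\section{The higher dimensional cases}\label{higher}

In both constructions of this section $C$ has genus $3$, and $\Gamma$ contains
a subgroup $\Gamma_0\cong\ZZ_2^2$ such that $H$ contains
$$H_0:=\Big\{(\gamma_1,\dots,\gamma_n)\in\Gamma_0^n:\sum\gamma_i=0\Big\}.$$
The group $H_0$ has order $4^{n-1}$. It is generated by the elements obtained
from $(\gamma,\gamma,0,\dots,0)$, $\gamma\in\Gamma_0$, by permuting the
components.

\begin{lemma}\label{allornone}
Assume that no character in $\Psi$ vanishes on $\Gamma_0$. Let
$\psi_i\in\Psi\cup\{0\}$ be such that $(\psi_1,\dots,\psi_n)$ is nonzero and
vanishes on $H_0$. Then all $\psi_i$ lie in $\Psi$, and they have the same
restriction to $\Gamma_0$.
\end{lemma}

\begin{proof}
Evaluating on the generators of $H_0$ shows that the restrictions coincide.
One of them is nonzero, so all are.
\end{proof}

\subsection{Odd dimension}\label{odd}

Let $n\geq 3$ be odd. Write $\Gamma_0=\{0,u_1,u_2,u_3\}$ and
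$\Gamma=\Gamma_0\oplus\langle\sigma\rangle\cong\ZZ_2^3$. Let $C\to\PP^1$ be a
$\Gamma$-cover with local monodromies $(u_1,u_2,u_3,\sigma,\sigma)$. By
Hurwitz' formula $C$ has genus $3$.

By remark \ref{CW}, $\Psi$ consists of the three characters which are nonzero
both on $\sigma$ and on $\Gamma_0$. In particular $\sigma$ acts as $-1$ on
$H^1(C,\CC)$, so it is a hyperelliptic involution. We set
$$H:=H_0\oplus\langle s\rangle,\qquad s=(\sigma,\dots,\sigma).$$

\begin{prop}\label{nodd}
$H$ is admissible, $K_X^n=4$, and $2K_X$ is Cartier.
\end{prop}

\begin{proof}
Every nonzero element of $H$ has at least two nonzero components, and these
are involutions. This gives a).

If $(\psi_1,\dots,\psi_n)\neq 0$ were as in b), all $\psi_i$ would lie in
$\Psi$ by lemma \ref{allornone}. The value on $s$ would be $\frac n2$, which
is nonzero in $\QQ/\ZZ$ since $n$ is odd. This gives b).

Now apply proposition \ref{canonical}, with $|H|=2\cdot 4^{n-1}$.
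\end{proof}

\subsection{Even dimension}\label{even}

Let $n\geq 4$ be even. Let $\Gamma\cong\ZZ_4^2$ be generated by $e_1,e_2,e_3$
with $e_1+e_2+e_3=0$, the indices being taken modulo $3$, and set
$\Gamma_0=2\Gamma$. Let $C\to\PP^1$ be the $\Gamma$-cover with local
monodromies $(e_1,e_2,e_3)$; this is the Fermat quartic.

By remark \ref{CW}, $\Psi$ consists of the six characters whose values on
$e_1,e_2,e_3$ are, up to order,
$$\pm\big(\tfrac14,\tfrac14,\tfrac12\big).$$
None of them vanishes on $\Gamma_0$. Two of them have the same restriction to
$\Gamma_0$ if and only if they are equal or opposite.

Let $\varphi$ be the automorphism of $\Gamma$ given by
$\varphi(e_j)=e_{j+1}$, and set
$$H:=\Big\{(\gamma_1,\dots,\gamma_n)\in\Gamma^n:\
\gamma_1\equiv\dots\equiv\gamma_n \bmod \Gamma_0,\ \
\sum\gamma_i=2\varphi(\gamma_1)\Big\}.$$
Since $2\varphi(\gamma_1)$ depends only on $\gamma_1$ modulo $\Gamma_0$, this
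subgroup is stable under all permutations of the factors.

Given $\gamma_1,\dots,\gamma_{n-1}$ in one class modulo $\Gamma_0$, the last
equation determines $\gamma_n$, and $\gamma_n$ lies in the same class because
$n-1$ is odd. So there is an exact sequence
\begin{equation}\label{ext}
0\to H_0\to H\to\Gamma/\Gamma_0\to 0,
\end{equation}
and $|H|=4^n$.

\begin{prop}\label{neven}
$H$ is admissible, $K_X^n=2$, and $2K_X$ is Cartier.
\end{prop}

\begin{proof}
A nonzero element of $H_0$ has at least two components of order $2$. An
element of $H\setminus H_0$ has $n\geq 4$ components of order $4$, each of
which would contribute at least $\frac14$ to the age at a fixed point. This
gives a).

Assume that $(\psi_1,\dots,\psi_n)\neq 0$ is as in b). By lemma
\ref{allornone}, $\psi_1\in\Psi$ and $\psi_i=\pm\psi_1$ for all $i$. Let $j$
be the index with $\psi_1(e_j)=\frac12$. By (\ref{ext}) there is
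$(\gamma_1,\dots,\gamma_n)\in H$ with all $\gamma_i\equiv e_j$ modulo
$\Gamma_0$. Then $\psi_1(\gamma_i)\in\{0,\frac12\}$, so that
$\psi_i(\gamma_i)=\psi_1(\gamma_i)$ whatever the sign. It follows that
$$\sum\psi_i(\gamma_i)=\psi_1\Big(\sum\gamma_i\Big)=2\psi_1(e_{j+1})
=\tfrac12,$$
a contradiction. This gives b), and $K_X^n=2$ by proposition \ref{canonical}.

It remains to check that all ages lie in $\frac12\ZZ$. Let $\alpha=h\pi$ have
a fixed point, where $h\in H$ and $\pi\in\Alt_n$. In lemma \ref{age},
$\alpha^{\ell_k}$ acts on a factor in the $k$-th cycle by the sum of the
components of $h$ along that cycle. This sum lies in $\Gamma_0$, so that
$\theta_k\in\{0,\frac12\}$, unless $h\notin H_0$ and $\ell_k$ is odd. In the
latter case it has order $4$, and $\theta_k\in\{\frac14,\frac34\}$. Since $n$
is even, the number of cycles of odd length is even, and the claim follows.
\end{proof}

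\section{The fundamental groups}\label{pi1}

Let $\DD$ be the universal cover of $C$, let $\Pi$ be its group of deck
transformations, and let $T$ be the group of all lifts to $\DD$ of elements of
$\Gamma$. Denote by $\hat H\subset T^n$ the preimage of $H$. The group
$\hat G:=\hat H\rtimes\Alt_n$ acts properly discontinuously on $\DD^n$ with
quotient $X$, and there is an exact sequence
$$1\to\Pi^n\to\hat G\to G\to 1 .$$
By Armstrong's theorem \cite{Ar}, $\pi_1(X)=\hat G/N$, where $N$ is the
(normal) subgroup generated by the elements having a fixed point on $\DD^n$.

An element of $G$ with a fixed point on $C^n$ has a lift with a fixed point.
Moreover $\Alt_n$ fixes the diagonal, and permutes the factors of $\Pi^n$
transitively. Hence $X$ is simply connected as soon as
\begin{itemize}
\item[i)] the image of $N$ in $G$ contains $H$, and
\item[ii)] $N$ contains $\Pi\times 1\times\dots\times 1$.
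\end{itemize}

\begin{prop}\label{sc1}
The varieties of propositions \ref{n=3} and \ref{nodd} are simply connected.
\end{prop}

\begin{proof}
The elements $h_i$ and $s$ in the first case, and $s$ and the given generators
of $H_0$ in the second, have fixed points on $C^n$. This proves i).

In both cases $\sigma$ is a hyperelliptic involution. So the preimage of
$\langle\sigma\rangle$ in $T$ is generated by involutions
$c_1,\dots,c_{2g+2}$ which lift $\sigma$ and have fixed points, and $\Pi$ is
generated by the products $c_ic_j$. The element $(c_i,c_1,\dots,c_1)$ lifts
$s$ and has a fixed point, so it lies in $N$. Multiplying two such elements we
get $(c_ic_j,1,\dots,1)\in N$. This proves ii).
\end{proof}

\begin{prop}\label{sc2}
The varieties of proposition \ref{neven} are simply connected.
\end{prop}

\begin{proof}
Let $T_0\subset T$ be the preimage of $\Gamma_0$, and let $R_j\subset T_0$ be
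the set of the lifts of $2e_j$ having a fixed point. Each $R_j$ is nonempty,
consists of involutions, and is stable under conjugation. No character in
$\Psi$ vanishes on $\Gamma_0$, so $C/\Gamma_0\cong\PP^1$. Hence $T_0$ is
generated by $R_1\cup R_2\cup R_3$.

Let $\Pi'\subset\Pi$ be generated by the products $cc'$ with $c,c'$ in the
same $R_j$. It is normal in $T_0$. In $T_0/\Pi'$ the set $R_j$ becomes a
single element $r_j$, which is central and has trivial square. Therefore
$\Pi/\Pi'$, the kernel of $T_0/\Pi'\to\Gamma_0$, is generated by $r_1r_2r_3$.

For $c,c'\in R_j$, both $(c,c,1,\dots,1)$ and $(c',c,1,\dots,1)$ lie in
$\hat H$ and have fixed points. Hence the image of $N$ contains $H_0$, and
$N\supset\Pi'\times 1\times\dots\times 1$.

Now fix $j$, and a lift $t\in T$ of $e_j$ with a fixed point. For $u,v\in T_0$
consider the automorphism
$$\alpha(u,v)\colon(x_1,\dots,x_n)\mapsto
(ut^{-1}x_3,\ vt^{-1}x_4,\ tx_1,\ tx_2,\ tx_5,\ \dots,\ tx_n)$$
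of $\DD^n$. Its permutation $(13)(24)$ is even, and all its components map to
the class of $e_j$ in $\Gamma/\Gamma_0$. So it belongs to $\hat G$ if and only
if the images of $u$ and $v$ in $\Gamma_0$ have sum
$$2e_{j+1}-(n-4)e_j .$$
This element equals $2e_k$, with $k=j+1$ if $4\mid n$ and $k=j+2$ otherwise.
Moreover, $\alpha(u,v)$ has a fixed point if both $u$ and $v$ have one: take
$x_1$ fixed by $u$, $x_2$ fixed by $v$, $x_3=tx_1$, $x_4=tx_2$, and the
remaining $x_i$ fixed by $t$.

Choose $a\in R_k$, $b\in R_{k+1}$ and $c\in R_{k+2}$. Then $\alpha(a,1)$ and
$\alpha(b,c)$ lie in $N$. The first of them shows that the image of $N$
contains an element of $H$ mapping to the class of $e_j$. As $j$ is arbitrary,
i) follows from (\ref{ext}).

Finally,
$$\alpha(b,c)\,\alpha(a,1)^{-1}\cdot(c,c,1,\dots,1)=(bac,1,\dots,1)\in N .$$
Since $bac$ maps to $r_1r_2r_3$, this proves ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{main}, parts (1) and (2)]
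Part (1) follows from corollary \ref{criterion} and propositions
\ref{cohomology}, \ref{nodd}, \ref{neven}, \ref{sc1} and \ref{sc2}. For part
(2) use in addition proposition \ref{n=3} and lemma \ref{moduli}.
\end{proof}

\begin{proof}[Proof of corollary \ref{smooth}]
Let $S$ be a projective resolution of one of the varieties $X=C^n/G$ above.
Its canonical model is $X$, so the statements on volume and moduli follow from
theorem \ref{main}. Resolving quotient singularities does not change the
fundamental group (\cite[Theorem 7.8]{Ko1}), hence $\pi_1(S)=1$.

Holomorphic forms on $S$ pull back injectively to $G$-invariant holomorphic
forms on $C^n$. By the proof of proposition \ref{cohomology}, the invariant
cohomology of $C^n$ is spanned by classes of type $(k,k)$. So $h^{i,0}(S)=0$
for $i>0$.

Since $\CH_0$ is a birational invariant of smooth projective varieties, the
dominant rational map $C^n\dashrightarrow S$ induces a $G$-invariant
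surjection $\CH_0(C^n)\to\CH_0(S)$. Thus $\CH_0(S)\otimes\QQ\cong\QQ$ by
proposition \ref{cohomology}. By Roitman's theorem \cite{Ro}, the torsion of
$\CH_0(S)$ injects into the Albanese variety of $S$, which is zero. Hence
$\CH_0(S)=\ZZ$.
\end{proof}

\section{Some remarks about the singularities}

\begin{proof}[Proof of theorem \ref{main}, part (3)]
Let $X$ be a canonical fake projective space of dimension $3$. Its
singularities are rational, so the maps $H^i(X,\CC)\to H^i(X,\hol_X)$ are
surjective (\cite[Theorem 12.3]{Ko2}). The source vanishes for $i=1,3$. For
$i=2$ it is spanned by the class of a line bundle, which maps to zero. Hence
$\chi(\hol_X)=1$.

Assume that $K_X$ is Cartier, and let $X'\to X$ be a $\QQ$-factorial
terminalization. This map is crepant, so $X'$ is a minimal threefold of
general type with $K_{X'}$ Cartier, and $\chi(\hol_{X'})=1$. For such a
threefold Miyaoka's inequality \cite{Mi} reads
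$0<K_{X'}^3\leq-72\chi(\hol_{X'})$, a contradiction.
\end{proof}

\begin{rem}
The fixed locus of a $3$-cycle on $C^n$ has codimension $2$. So all the
varieties constructed here are singular in codimension $2$, and none of them
is terminal. Our method therefore does not decide whether there are examples
with terminal singularities in every dimension, nor whether there are smooth
examples of dimension at least $5$. We also do not know whether $K_X^n$ is
bounded for canonical fake projective spaces of a fixed dimension $n\geq 4$.
\end{rem}

\end{document}
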